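# Limit Theory for Bayesian Inference in State-Space Models with Stable Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-sample behaviour of the likelihood and the posterior for a linear system of any order that is driven by $\alpha$-stable noise and observed in Gaussian noise. The dynamics, the stable parameters and the observation variance are all unknown. The local likelihood splits into two independent factors. The noise parameters are learned at rate $\sqrt n$ and have a Gaussian limit. The dynamics are learned at the faster rate $n^{1/\alpha}$, which cannot be improved, and their limit experiment is a marked LePage series in which each term is a noisy view of the impulse response. The posterior converges to the posterior of this experiment. Although the limit is not a Gaussian shift, credible intervals have asymptotically exact frequentist coverage. We then treat the approximation used in practice, which keeps about $c$ terms of the series per observation and replaces the rest by a Gaussian. For $n$ observations it is asymptotically exact in total variation if and only if $c\gg n^{\alpha/(6-2\alpha)}$ for skewed noise, or $c\gg n^{\alpha/(8-2\alpha)}$ for symmetric noise. Above these thresholds the computed posterior inherits all the guarantees of the exact one.

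## I. Introduction

Many time series in engineering and finance are described as the output of a linear system that is disturbed at random and measured with error:
$$x_k=Ax_{k-1}+Bu_k,\qquad y_k=Hx_k+v_k. \tag{1}$$
Here the state $x_k\in\mathbb R^P$ is hidden, and $u_k,v_k,y_k$ are scalars. The task is to infer the system and the laws of the two noises from $y_1,\dots,y_n$. For Gaussian $u_k$, the Kalman filter gives the likelihood and the estimates obey the usual $\sqrt n$ theory. If the disturbances include rare and very large shocks, the natural replacement for the Gaussian is an $\alpha$-stable law. This paper develops the corresponding theory.

### A. $\alpha$-stable distributions

For $\alpha\in(0,2)\setminus\{1\}$, the law $\mathcal S_\alpha(\sigma,\beta,0)$ has characteristic function (CF)
$$\exp\{-\sigma^\alpha|s|^\alpha(1-i\beta\,\mathrm{sgn}(s)\tan(\pi\alpha/2))\}.$$
We use the following classical facts for $|\beta|<1$ [2]–[4]. The density $f$ is positive, and smooth in its argument and its parameters. With $C_\alpha=(1-\alpha)/(\Gamma(2-\alpha)\cos(\pi\alpha/2))$,
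$$f(z)\sim\alpha C_\alpha\sigma^\alpha\,\tfrac{1\pm\beta}{2}\,|z|^{-1-\alpha},\qquad z\to\pm\infty, \tag{2}$$
and the right side is the density of the Lévy measure $\nu$. The gradient of $\log f(z)$ in the parameters is $O(\log(2+|z|))$. These estimates are locally uniform in the parameters, so the family is differentiable in quadratic mean [5, Lemma 7.6].

### B. Motivation: Inference with stable noise

The LePage series, or Poisson series representation (PSR), makes (1) conditionally Gaussian. Kalman recursions can then be used inside Monte Carlo samplers [6], [7]. The series has to be truncated. Riabiz, Ardeshiri, Kontoyiannis and Godsill [1] studied the replacement of its residual by a Gaussian, and bounded the Kolmogorov error for a single symmetric variable. They left open the quality of the resulting inference.

Two questions are involved. How does the exact posterior behave? And how many terms are needed for the computed posterior to behave in the same way?

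Earlier work does not answer the first question. For infinite-variance series observed *without* noise, M-estimators converge at rate $n^{1/\alpha}$ [8], [9]. The closest result to ours is that of Andrews, Calder and Davis [10]. They found the limit law of the maximum likelihood estimator in a fully observed stable autoregression, and used the bootstrap to approximate it. Their analysis rests on the likelihood being an explicit product over residuals, which fails when the state is hidden.

For hidden Markov models, asymptotic normality and Bernstein–von Mises theorems are known under strong mixing conditions [11]–[14]; see [15] for a recent $\sqrt n$ result. Consistency is known for general state spaces [16], [17]. A $\sqrt n$ theory cannot describe the dynamics of (1), because, as we show, they are learned at a faster rate.

### C. Main contributions and paper organisation

Section II describes the model and its approximation.

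Our first main result, Theorem 1 in Section III, identifies the limit experiment of (1). It is the product of a Gaussian shift for the noise parameters and a Poisson experiment for the dynamics. The system may have any order and need not be invertible, and the noise may be skewed.

The second main result, Theorem 2 in Section IV, gives the limit of the joint posterior. Its corollary shows that credible intervals are asymptotically exact confidence intervals, so no bootstrap is needed.

Section V answers the second question. Theorem 3 finds the sharp truncation threshold for the law of the whole sample. Theorem 4 shows that, above it, the computed and exact posteriors merge.

The proofs are in the appendices. They use van Handel's filter stability theorem [18]. The study of an observed likelihood through the complete data follows Le Cam and Yang [19], and blocking was used for hidden chains in [11]. The role of the point process of large innovations comes from [8]. The main new step is to find what one large *hidden* innovation reveals through noisy data, and to show that these contributions separate from each other and from the rest of the sample.

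### D. Notation

For probability measures, $\|\cdot\|\in[0,1]$ is the total variation distance. For vectors and sequences, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the $\ell^2$ norm and inner product, and $|\cdot|_1$ is the $\ell^1$ norm. We write $y_{1:n}=(y_1,\dots,y_n)$, and $\Rightarrow$ for convergence in distribution. Constants $C$ may change from line to line.

## II. The Model and Its PSR Approximation

In (1), let $u_k\sim\mathcal S_\alpha(\sigma,\beta,0)$ and $v_k\sim\mathcal N(0,\tau^2)$, $k\in\mathbb Z$, be independent. Let $A,B,H$ depend on a parameter $\lambda\in\mathbb R^d$. The system is in steady state, so
$$y=g(\lambda)*u+v,\qquad g_j(\lambda)=HA^jB\ \ (j\ge0),\qquad g_j=0\ \ (j<0).$$
Write $\eta=(\alpha,\beta,\sigma,\tau)$ and $\theta=(\eta,\lambda)$. The parameter set $\Theta$ is compact, and the true value $\theta_0$ lies in its interior. Put $\dot g=\nabla g(\lambda_0)$. We assume throughout:

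- **(A1)** On $\Theta$, $\alpha\in(0,2)\setminus\{1\}$, $|\beta|<1$, $\sigma>0$ and $\tau>0$.
- **(A2)** On a neighbourhood of the range of $\lambda$, the matrices $A,B,H$ are continuously differentiable, $A$ has spectral radius less than one, and $g_0=1$.
- **(A3)** $g(\lambda)\ne g(\lambda_0)$ for $\lambda\ne\lambda_0$, and the sequence $a'\dot g$ is nonzero for every $a\neq0$.

The normalisation $g_0=1$ fixes a scale that would otherwise be confounded with $\sigma$. These conditions cover the scalar state-space model of [1] and every causal ARMA model of minimal order. The zeros of the transfer function may lie anywhere, including on the unit circle. Coordinates of $\eta$ may be fixed at known values without changing the proofs.

Let $\{\Gamma_j\}$ be the arrival times of a unit rate Poisson process, and let $W_j\sim\mathcal N(\mu_W,\sigma_W^2)$ be i.i.d. and independent of it. Choose $\mu_W,\sigma_W$ so that $\mathbb E|W_1|^\alpha=C_\alpha\sigma^\alpha$ and $\mathbb E[|W_1|^\alpha\mathrm{sgn}\,W_1]=\beta C_\alpha\sigma^\alpha$. They are bounded on $\Theta$, and $\mu_W=0$ exactly when $\beta=0$. The points $W_j\Gamma_j^{-1/\alpha}$ form a Poisson process with intensity $\nu$, and the PSR [1], [2] gives
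$$u_k\overset{\mathcal D}{=}\sum_{j:\Gamma_j\le c}W_j\Gamma_j^{-1/\alpha}+R_{(c,\infty)}. \tag{3}$$
The residual $R_{(c,\infty)}$ is independent of the sum and infinitely divisible, with no Gaussian part. Its Lévy measure $\nu_c$ is the intensity of the points with $\Gamma_j>c$, and its cumulants are
$$\kappa_l=\mathbb E[W_1^l]\,\frac{\alpha}{l-\alpha}\,c^{1-l/\alpha},\qquad l\ge1.$$
The *approximate model* replaces $R_{(c,\infty)}$ by an $\mathcal N(\kappa_1,\kappa_2)$ variable in every innovation. We write $P^n_\theta$ and $L_n(\theta)$ for the exact law and likelihood of $y_{1:n}$, and $\hat P^n_{\theta,c}$ for the approximate law.

## III. The Limit Experiment

Let $b_n=n^{1/\alpha_0}$. For $h\in\mathbb R^4$ and $a\in\mathbb R^d$, define
$$\theta_n(h,a)=\Big(\eta_0+\frac h{\sqrt n},\ \lambda_0+\frac a{b_n}\Big),\qquad Z_n(h,a)=\frac{L_n(\theta_n(h,a))}{L_n(\theta_0)},$$
with $Z_n=0$ when $\theta_n\notin\Theta$.

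The limit can be anticipated as follows. An innovation of size $\zeta b_n$ at time $0$ adds $\zeta b_n\,g(\lambda)\approx\zeta b_n\,g(\lambda_0)+\zeta\,a'\dot g$ to the output. The first term reveals $\zeta$. The exact size of the innovation is unknown at order one, however, so the second term is seen only modulo multiples of $g=g(\lambda_0)$. We therefore introduce the sequence
$$\bar y=y-y_0\,g,$$
which does not involve $u_0$.

Let $\zeta_i=W_i\Gamma_i^{-1/\alpha_0}$ be the terms of a PSR at $\theta_0$. Independently, let $(u^i,v^i,y^i)$, $i\ge1$, be independent copies of the stationary system at $\theta_0$. The **jump experiment** with parameter $a$ consists of observing
$$\big(\zeta_i,\ \bar y^{\,i}+\zeta_i\,a'\dot g\big),\qquad i=1,2,\dots \tag{4}$$
For $s\in\ell^2$, let
$$\ell(s,v)=\exp\big\{\langle s,v\rangle/\tau_0^2-|s|^2/(2\tau_0^2)\big\}$$
be the likelihood ratio for shifting $v$ by $s$. Since $\sum_i\zeta_i^2<\infty$, the product $\Lambda(a)=\prod_i\ell(\zeta_i a'\dot g,v^i)$ converges and has mean one. Since $\dot g_0=0$, shifting $v^i$ by $\zeta_ia'\dot g$ shifts $\bar y^{\,i}$ by the same sequence. The likelihood ratio of (4) with respect to $a=0$ is therefore
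$$Z(a)=\mathbb E\big[\Lambda(a)\,\big|\,(\zeta_i,\bar y^{\,i})_{i\ge1}\big]=\prod_{i\ge1}\mathbb E\big[\ell(\zeta_ia'\dot g,v^i)\,\big|\,\zeta_i,\bar y^{\,i}\big]. \tag{5}$$
This is a Gaussian kernel in $a$ multiplied by an everywhere finite conditional moment generating function. Hence $Z$ has a positive, continuous version.

Finally, let $S_n$ be the score for $\eta$ at $\theta_0$ based on $(u_k,v_k)_{1\le k\le n}$. It is a sum of i.i.d. centred vectors, whose covariance we call $\mathcal I$. Put
$$\Delta_n=n^{-1/2}\,\mathbb E[S_n\mid y_{1:n}].$$

**Theorem 1.** *The limit $J=\lim_n\mathrm{Cov}(\Delta_n)$ exists and is positive definite. Under $\theta_0$:*

*(i) For every $(h,a)$, the sequence $Z_n(h,a)$ is uniformly integrable, and*
$$Z_n(h,a)=\exp\big\{h'\Delta_n-\tfrac12h'Jh\big\}\,Z_n(0,a)+o_P(1).$$

*(ii) The finite-dimensional distributions of $(\Delta_n,Z_n(0,\cdot))$ converge to those of $(\Delta,Z(\cdot))$, where $\Delta\sim\mathcal N(0,J)$ is independent of $Z$.*

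*(iii) For $(h,a)\ne0$, the distance $\|P^n_{\theta_n(h,a)}-P^n_{\theta_0}\|$ has a limit in $(0,1)$.*

The proof is in Appendices B–D.

**Remark 1.** By (iii), no estimator can improve on the rates $\sqrt n$ and $n^{1/\alpha_0}$ locally uniformly. Observation noise, however large, does not change the rate for the dynamics. It enters only through the marks $\bar y^{\,i}$.

## IV. Asymptotics of the Posterior

Let the prior have a bounded density on $\Theta$ that is positive and continuous at $\theta_0$. Let $\Pi_n$ be the posterior law of
$$(h,a)=\big(\sqrt n(\eta-\eta_0),\ b_n(\lambda-\lambda_0)\big).$$
Let $\pi_n$ be the probability density proportional to $Z_n(0,a)$. It is the flat-prior posterior of $a$ for an observer who knows $\eta_0$.

**Theorem 2.** *Almost surely $\int Z(a)\,da<\infty$. Let $\pi=Z/\int Z$. Under $\theta_0$,*
$$\big\|\Pi_n-\mathcal N(J^{-1}\Delta_n,J^{-1})\otimes\pi_n\big\|\to0\quad\text{in probability},$$
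*and $(\Delta_n,\pi_n)\Rightarrow(\Delta,\pi)$ in $\mathbb R^4\times L^1(\mathbb R^d)$.*

Thus each group of parameters is learned as if the other were known. Posterior medians attain the rates in Remark 1, although the procedure uses no knowledge of $\alpha_0$.

**Corollary 1.** *Let $\psi(\theta)$ be a nonzero linear function of $\eta$ or of $\lambda$. Under $\theta_0$, the posterior probability of $\{\psi(\theta)\le\psi(\theta_0)\}$ converges in distribution to the uniform law on $[0,1]$. Hence an interval between two posterior quantiles of $\psi$ has asymptotic coverage equal to its posterior probability.*

Both results are proved in Appendix E.

## V. Inference with the Truncated PSR

### A. The sharp truncation threshold

Define
$$e_c(\theta)=|\mu_W|\,c^{1-3/\alpha}+c^{1-4/\alpha}.$$

**Theorem 3.** *There are constants $C,c_0$ such that, for all $\theta\in\Theta$, $c\ge c_0$ and $n\ge1$,*
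$$\|\hat P^n_{\theta,c}-P^n_\theta\|\le C\sqrt n\,e_c(\theta).$$
*For each $\theta$ there is a constant $C_\theta$ such that, for all $c,n\ge C_\theta$,*
$$\|\hat P^n_{\theta,c}-P^n_\theta\|\ge\frac{n\,e_c(\theta)^2}{C_\theta+n\,e_c(\theta)^2}.$$

So, for $c=c_n\to\infty$, the distance tends to zero if and only if $ne_c^2\to0$, and it tends to one if $ne_c^2\to\infty$. The threshold for $c$ is $n^{\alpha/(6-2\alpha)}$ when $\beta\ne0$, and $n^{\alpha/(8-2\alpha)}$ when $\beta=0$. Total variation bounds for Gaussian approximations of small jumps, with directly observed increments, appear in [20], [21].

### B. The computed posterior

Let $c=c_n(\theta)$ be a measurable truncation rule. Let $\hat\Pi_n$ be the posterior of $(h,a)$ computed from the approximate model. The data still come from the exact model.

**Theorem 4.** *Suppose that $\sup_{\theta\in\Theta}n\,e_{c_n(\theta)}(\theta)^2\to0$. Then, under $\theta_0$, $\|\hat\Pi_n-\Pi_n\|\to0$ and the ratio of the two marginal likelihoods tends to one, in probability. In particular, Theorem 2 and Corollary 1 hold for $\hat\Pi_n$.*

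The rule $c_n=n^{\alpha/(6-2\alpha)}\log n$ always satisfies the condition. If $\beta$ is known to be zero, so does $c_n=n^{\alpha/(8-2\alpha)}\log n$. Theorems 3 and 4 are proved in Appendix F.

**Remark 2.** Theorem 3 shows that the threshold is necessary for the law of the data. We do not claim that it is necessary for the posterior at every $\theta_0$. We also do not treat $\alpha=1$, $|\beta|=1$, $\tau=0$, or the continuous-time model of [7].

## Appendix A: Preliminary Lemmas

By (A2) and compactness, there is $\rho<1$ with $|g_j(\lambda)|+|\nabla g_j(\lambda)|\le C\rho^j$ on $\Theta$. There is also $\gamma\in(0,1]$ such that $\mathbb E|u_k|^\gamma\le C$ on $\Theta$. The same holds in the approximate model for all $c\ge1$, because the two residuals have equal means and bounded variances. We often use the bound
$$\|\mathcal N(s,\tau^2I)-\mathcal N(s',\tau^2I)\|\le\min\{1,|s-s'|/\tau\}. \tag{6}$$

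**Lemma 1.** *Let $\psi:\mathbb R^r\to[0,1]$, and let $\bar\psi$ be its average over $N$ consecutive disjoint blocks of $r$ observations. For $q\ge2$,*
$$\mathbb E|\bar\psi-\mathbb E\psi|^q\le C_qN^{-q/2}.$$
*This holds in both models, uniformly in $\theta$, $c\ge1$, $r$ and $\psi$.*

*Proof.* We use the projection method of [22]. Let $\psi_i$ be the value on block $i$, and $\mathcal F_i=\sigma(u_k,v_k:k\le ir)$. Then
$$\psi_i-\mathbb E\psi=\sum_{l\ge0}D_{i,l},\qquad D_{i,l}=\mathbb E[\psi_i|\mathcal F_{i-l}]-\mathbb E[\psi_i|\mathcal F_{i-l-1}].$$
For $l\ge1$, resampling the noise in block $i-l$ shifts the observations in block $i$ by a vector $s$ with $\mathbb E|s|^\gamma\le C\rho^{\gamma l}$. The observation noise in block $i$ is independent of $\mathcal F_{i-l}$, so (6) gives $\mathbb E|D_{i,l}|^q\le C\rho^{\gamma l}$. Also $|D_{i,0}|\le1$. For fixed $l$ the $D_{i,l}$ are martingale differences in $i$. Apply Burkholder's inequality and sum the $L^q$ norms over $l$. ∎

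**Lemma 2.** *Fix a finite real sequence $t$. Suppose that $\mathbb E\exp(i\langle t,y\rangle)$ differs in modulus by $\delta$ between two of the laws above. Then, for $n$ at least the length of $t$, their $n$-sample distance is at least $n\delta^2/(C+n\delta^2)$.*

*Proof.* Suppose a statistic has variances $V,V'$ under $Q,Q'$, and its means differ by $m$. Centring it at the midpoint of the means and using the Cauchy–Schwarz inequality gives
$$m^2\le2\|Q-Q'\|\,(V+V'+m^2/2).$$
Apply this to block averages of $(1+\cos\langle t,y\rangle)/2$ or $(1+\sin\langle t,y\rangle)/2$, using Lemma 1. ∎

**Lemma 3.** *(a) The law of $y$ determines $\eta$ and $g$. (b) For each $h\ne0$ there is a finite $t$ such that $\mathbb E_\theta\exp(i\langle t,y\rangle)$ has nonzero derivative at $\theta_0$ in the direction $(h,0)$.*

*Proof.* (a) Take $l\ge P$. The vector $y_{-l:l}$ is infinitely divisible with Gaussian covariance $\tau^2I$. Its Lévy measure is the sum over $j$ of the images of $\nu$ under $z\mapsto z(g_{j+k})_{|k|\le l}$. Restrict it to vectors that vanish at $k=-l,\dots,-1$ but not at $k=0$.

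Terms with $j<0$ vanish at $k=0$. Terms with $1\le j\le l$ do not vanish at $k=-j$. For $j>l$, the Cayley–Hamilton theorem makes $g_j$ a linear combination of $g_{j-1},\dots,g_{j-P}$, so these terms are excluded too. Only $j=0$ remains, and it determines $\nu$ and $g_1,\dots,g_l$.

(b) Let $t^*_k=\sum_jt_jg_{j-k}$. For $s>0$, the logarithm of the CF at $st$ is
$$-\sigma^\alpha s^\alpha\sum_k|t^*_k|^\alpha\big(1-i\beta\,\mathrm{sgn}(t^*_k)\tan\tfrac{\pi\alpha}2\big)-\tfrac12\tau^2s^2|t|^2.$$
Suppose its derivative in the direction $h$ vanishes for all $s$ and $t$. The coefficients of $s^2$ and $s^\alpha\log s$ give $h_\tau=0$ and $h_\alpha=0$. The real part then gives $h_\sigma=0$. If $h_\beta\ne0$, then $\sum_k\mathrm{sgn}(t^*_k)|t^*_k|^\alpha=0$ for all $t$. The law of $y$ would then not depend on $\beta$, contradicting (a). ∎

**Lemma 4.** *Let the law of $(V,W,U)$ be within $\delta$ in total variation of the law of $(V_0,W_0,U_0)$, where $U_0$ is independent of $(V_0,W_0)$. For $|\varphi|\le1$, put $\Phi(w,z)=\mathbb E[\varphi(V_0,z)|W_0=w]$. Then*
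$$\mathbb E\big|\mathbb E[\varphi(V,U)|W,U]-\Phi(W,U)\big|\le4\delta.$$

*Proof.* The left side is the supremum over $|G|\le1$ of $\mathbb E[G(W,U)(\varphi(V,U)-\Phi(W,U))]$. The integrand lies in $[-2,2]$ and has mean zero under the second law. ∎

We apply this with $U=U_0+\xi$, where $U_0$ has density $p$ and is independent of $(V,W,\xi)$. Then one may take $\delta=\mathbb E\|p(\cdot-\xi)-p\|$.

## Appendix B: The Gaussian Factor

In Appendices B–D, expectations are under $\theta_0$ unless stated otherwise, and we drop the subscript $0$ from $\alpha_0$ and $\tau_0$. For an integer interval $I=(i,j]$, define
$$O_I=\big(x_j-A^{j-i}x_i,\ \ (y_k-HA^{k-i}x_i)_{k\in I}\big).$$
This is a linear function of $(u_k,v_k)_{k\in I}$, so disjoint intervals give independent vectors. The pair $(x_i,O_I)$ carries the same information as $(x_i,y_I,x_j)$. Hence, for any function $F$ of the noise in $I$,
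$$\mathbb E[F|x_i,y_I,x_j]=\mathbb E[F|O_I].$$

We use the following theorem [18, Corollary 5.5]. Suppose that a hidden Markov model on Polish spaces has a positive Harris recurrent, aperiodic signal and a strictly positive observation density. Then the filters started from any two initial laws merge in total variation, almost surely under any initial law.

**Lemma 5.** *There are numbers $\delta_r\to0$ with the following property. If $|F|\le1$ depends only on $(u_k,v_k)$ for $i+r<k\le j-r$, then*
$$\mathbb E\big|\mathbb E[F|O_I]-\mathbb E[F|y_I]\big|\le8\delta_r.$$

*Proof.* Regard $x_k$ as a chain on the span of $B,AB,\dots,A^{P-1}B$. The sum $\sum_{l<P}A^lBu_{k-l}$ has a density on this space, and $A^k\to0$. Since translation is continuous in $L^1$, the chain converges in total variation to its stationary law from every starting point. So the theorem above applies.

Write
$$\mathsf b(U;V|W)=\mathbb E\|\mathbb P(V\in\cdot\,|U,W)-\mathbb P(V\in\cdot\,|W)\|.$$
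This is the distance between the joint law and the law that makes $U$ and $V$ conditionally independent given $W$. It is therefore symmetric in $U$ and $V$. By the triangle inequality,
$$\mathsf b(U;V|V',W)\le2\,\mathsf b(U;(V,V')|W).$$
Filter stability and bounded convergence give $\delta_r:=\mathsf b(x_0;x_r|y_{1:r})\to0$.

Take $I=(0,n]$ and $V=x_{r:n-r}$. Since $B\neq0$, $F$ is a function of $(V,y_I)$. The Markov property at times $r$ and $n-r$ gives
$$\mathsf b(x_0;V|y_I,x_n)\le2\,\mathsf b\big(x_0;(V,x_n,y_{r+1:n})\,\big|\,y_{1:r}\big)\le2\delta_r,$$
$$\mathsf b(x_n;V|y_I)\le2\,\mathsf b\big(x_n;(V,y_{1:n-r})\,\big|\,y_{n-r+1:n}\big)\le2\delta_r.$$
Removing first $x_0$ and then $x_n$ from the conditioning thus costs at most $4\delta_r$ each time. ∎

**Proposition 1.** *The limit $J=\lim_n\mathrm{Cov}(\Delta_n)$ exists. Let $K_n\subset\{1,\dots,n\}$ be determined by $y_{1:n}$, with $\mathbb E\,\#K_n=o(n)$. Let $\mathcal H_n$ be generated by $y_{1:n}$ and $(u_k,v_k)_{k\in K_n}$. Then, for every $h$,*
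$$\mathbb E\big[\exp\{ih'(S_n/\sqrt n-\Delta_n)\}\,\big|\,\mathcal H_n\big]\to\exp\{-\tfrac12h'(\mathcal I-J)h\}\quad\text{in }L^1.$$

*Proof.* *Step I.* Let $i_n^+$ and $i_n$ be the variances of $\mathbb E[h'S_n|O_{(0,n]}]$ and $\mathbb E[h'S_n|y_{1:n}]$. The vector $O_{(0,n+m]}$ is a function of the independent vectors $O_{(0,n]}$ and $O_{(n,n+m]}$. Hence $i^+_{n+m}\le i^+_n+i^+_m$, and $i_n^+/n$ has a limit $i_*$.

*Step II.* Delete the first and last $r$ terms of $h'S_n/\sqrt n$, and clip the result to $[-K,K]$. Call this $F$. The difference of the two conditional expectations is an orthogonal projection. Lemma 5 therefore gives
$$\big((i_n^+-i_n)/n\big)^{1/2}\le\big(\mathbb E|h'S_n/\sqrt n-F|^2\big)^{1/2}+4K\sqrt{\delta_r}.$$
The variables $(h'S_n)^2/n$ are uniformly integrable. Letting $n$, then $r$, then $K$ tend to infinity shows that $i_n/n\to i_*$. By polarisation $J$ exists, and $i_*=h'Jh$.

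*Step III.* Cut $(0,n]$ into blocks $I_l$ of fixed length $m$, and one shorter block. Let $\mathcal G$ be generated by $x_0$ and all the $O_{I_l}$. It contains $\sigma(y_{1:n})$. Then
$$h'(S_n/\sqrt n-\Delta_n)=n^{-1/2}\sum_lD_l+\varrho_n.$$
Here $D_l$ is the sum of the scores in block $l$, in direction $h$, centred given $O_{I_l}$. The remainder is $\varrho_n=n^{-1/2}\mathbb E[h'S_n|\mathcal G]-h'\Delta_n$. By orthogonality, $\mathbb E\varrho_n^2\to i^+_m/m-i_*$.

Call a block bad if it meets $K_n$. This is a $\mathcal G$-measurable property. Enlarge $\mathcal G$ to $\mathcal G'$ by revealing the noise in the bad blocks, so that $\mathcal H_n\subset\mathcal G'$. Given $\mathcal G'$, the remaining $D_l$ are independent and have their conditional laws given $O_{I_l}$.

For full blocks, the conditional variances are i.i.d. with mean $m\,h'\mathcal Ih-i_m^+$. The expected number of bad blocks is $o(n)$, so by uniform integrability they contribute $o(n)$ to the expected sum of variances. They can be ignored, as can the short block. The conditional Lindeberg sum has mean tending to zero. Hence the conditional law of $n^{-1/2}\sum_lD_l$ given $\mathcal G'$ converges in probability to $\mathcal N(0,h'\mathcal Ih-i_m^+/m)$. Condition on $\mathcal H_n$ and let $m\to\infty$. ∎

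## Appendix C: The Jump Factor

### A. The complete-data likelihood

Let $\tilde P_\theta$ be the model at $\theta$, modified so that the innovations at times $k\le0$ have their $\theta_0$ law. Couple the last $l$ of these innovations maximally, and apply (6) to the earlier ones. This bounds the change in the law of $y_{1:n}$ by
$$l\,\|f_\eta-f_{\eta_0}\|+C\rho^{\gamma l}.$$
The change therefore vanishes as $\theta\to\theta_0$, uniformly in $n$.

Let $\Lambda_n(h,a)$ be the density of $((u_k)_{k\le n},y_{1:n})$ under $\tilde P_{\theta_n(h,a)}$ with respect to its $\theta_0$ law. Then $\Lambda_n(0,a)=\ell(w,v)$, where $w$ is the restriction of $(g(\lambda)-g(\lambda_0))*u$ to $\{1,\dots,n\}$.

Fix $\varepsilon>0$ and $r\ge1$, and define
$$z_t=u_t/b_n,\qquad T=\{1\le t\le n:|z_t|>\varepsilon\}.$$
Let $s=a'\dot g$, and let $s^r$ be $s$ with its entries beyond $r$ set to zero. Let $w^*$ be the restriction of $\sum_{t\in T}z_ts^r_{\cdot-t}$ to $\{1,\dots,n\}$. Suppose $\lambda=\lambda_0+a_n/b_n$ with $a_n\to a$. Young's inequality gives
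$$|w-w^*|\le\big|b_n(g(\lambda)-g(\lambda_0))-s^r\big|_1\Big(\sum_{t\in T}z_t^2\Big)^{1/2}+C\Big(\sum_{1\le t\le n,\ t\notin T}z_t^2\Big)^{1/2}+C\sum_{t\le0}\rho^{|t|}|z_t|. \tag{7}$$
The $\ell^1$ norm tends to $|s-s^r|_1$, and $\sum_{t=1}^nz_t^2$ is tight. The second sum has mean at most $C\varepsilon^{2-\alpha}$, and the last tends to zero. So $|w|$ is tight, and $|w-w^*|$ is small in probability when $\varepsilon$ is small and $r,n$ are large.

**Lemma 6.** *If $(h_n,a_n)\to(h,a)$, then $\Lambda_n(h_n,a_n)$ is uniformly integrable, and*
$$\Lambda_n(h_n,a_n)=\exp\{h'S_n/\sqrt n-\tfrac12h'\mathcal Ih\}\,\Lambda_n(0,a)+o_P(1), \tag{8}$$
$$\mathbb E\big|Z_n(h_n,a_n)-\mathbb E[\Lambda_n(h,a)|y_{1:n}]\big|\to0. \tag{9}$$

*Proof.* If $\tau_n$ is the perturbed value of $\tau$, then
$$\log\Lambda_n(h_n,a_n)=\log\Lambda_n(h_n,0)+(\tau/\tau_n)^2\log\ell(w,v).$$
The first term has the usual i.i.d. expansion [5, Theorem 7.2]. By (7), $\log\ell(w,v)$ is tight, and replacing $a_n$ by $a$ changes it by $o_P(1)$. This gives (8).

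Uniform integrability means that $\log\Lambda_n$ is bounded above in probability under the alternative. For the factor coming from $u$, this is contiguity in the i.i.d. model. The same contiguity keeps $|w|$ tight under the alternative. Given $u$, the other factor has relative entropy at most $C+|w|^2/(2\tau^2)$, which gives the required bound.

It follows that $\Lambda_n(h_n,a_n)-\Lambda_n(h,a)\to0$ in $L^1$. Together with the comparison of $\tilde P_\theta$ and the exact model, this gives (9). ∎

### B. Locating the large innovations

The size of $T$ is binomial with bounded mean, and its points are uniformly placed. So, with probability tending to one, they are more than $\sqrt n$ from each other and from $0$ and $n$. Put $q_n=b_n/\log n$, and define
$$\hat T=\{\sqrt n<t\le n-\sqrt n:\ |y_t|>\varepsilon b_n,\ \ |y_{t-j}|\le q_n\text{ for }1\le j\le\sqrt n\}.$$

**Lemma 7.** $\mathbb P(\hat T=T)\to1$.

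*Proof.* The variable $u_t$ is independent of $y_t-u_t$ and of the earlier observations. Their tails are $O(z^{-\alpha})$. So, given $t\in T$, the inequalities defining $\hat T$ fail with probability $o(1)$. Since $\mathbb P(t\in T)=O(1/n)$, we get $\mathbb P(T\subset\hat T)\to1$.

Conversely, fix $t$. Outside an event of probability $o(1/n)$, the following statements hold:

- $|v_t|\le q_n$ and $\sum_{j>\sqrt n}|g_ju_{t-j}|\le q_n$.
- There is no $1\le j\le\sqrt n$ with both $|u_{t-j}|>2q_n$ and $|y_{t-j}-u_{t-j}|>q_n$.

For the second statement, note that the two events are independent and each has probability $O(\log^2n/n)$.

If these statements hold and $t\in\hat T$, then $|u_{t-j}|\le2q_n$ for $1\le j\le\sqrt n$. Hence $|y_t-u_t|\le Cq_n$. So $t\in\hat T\setminus T$ forces $\varepsilon b_n-Cq_n<|u_t|\le\varepsilon b_n$, which has probability $o(1/n)$ by (2). Sum over $t$. ∎

### C. A single large innovation

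Let $I=(-R,R]$. The innovation $u_0$ enters $O_I$ as $u_0\mathbf g$, where $\mathbf g=(A^RB,(g_k)_{k\in I})$. The coordinate of $O_I$ corresponding to $y_0$ is
$$\omega=u_0+\xi_R,\qquad\xi_R=v_0+\sum_{1\le j<R}g_ju_{-j}.$$
The vector $\bar O_R=O_I-\omega\mathbf g$ does not involve $u_0$. Moreover $O_I$ is equivalent to $(\bar O_R,\omega)$, and $y_I$ is equivalent to $(\bar y_I,y_0)$.

**Lemma 8.** *For bounded $\varphi=\varphi(v_{1:r})$, both $\mathbb E[\varphi|\bar O_R]$ and $\mathbb E[\varphi|\bar y_I]$ converge in $L^1$ to $\mathbb E[\varphi|\bar y]$ as $R\to\infty$.*

*Proof.* The second limit is martingale convergence. Assume $|\varphi|\le1$, and let $\mathbb P^L$ be the law under which $u_0$ is uniform on $[-L,L]$ and the other noise variables are unchanged. Its density $\phi=\phi(u_0)$ with respect to $\mathbb P$ is bounded. By Bayes' formula,
$$\mathbb E^L\big|\mathbb E^L[\varphi|O_I]-\mathbb E^L[\varphi|y_I]\big|\le\mathbb E\big|\mathbb E[\varphi\phi|O_I]-\mathbb E[\varphi\phi|y_I]\big|+\mathbb E\big|\mathbb E[\phi|O_I]-\mathbb E[\phi|y_I]\big|.$$
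For fixed $L$, this tends to zero as $R\to\infty$, by Lemma 5.

Now apply Lemma 4 under $\mathbb P^L$, once with $\xi=\xi_R$ and once with $\xi=y_0-u_0$. It shows that $\mathbb E^L[\varphi|O_I]$ and $\mathbb E^L[\varphi|y_I]$ are within $4\,\mathbb E\min\{1,|\xi|/(2L)\}$ in $L^1(\mathbb P^L)$ of $\mathbb E[\varphi|\bar O_R]$ and $\mathbb E[\varphi|\bar y_I]$, respectively. These errors vanish as $L\to\infty$, uniformly in $R$. The last two conditional expectations do not involve $u_0$, so their joint law is the same under $\mathbb P$ and $\mathbb P^L$. ∎

### D. Convergence of the jump factor

Let $K_n$ be the set of $k\in\{1,\dots,n\}$ such that $|y_t|>\sqrt{b_n}$ for some $t\ge1$ with $k-\log n\le t\le k$. Then $\mathbb E\,\#K_n=O(\sqrt n\log n)$. Let $\mathcal H_n$ be as in Proposition 1.

**Proposition 2.** *(a) $\mathbb E\big|\Lambda_n(0,a)-\mathbb E[\Lambda_n(0,a)|\mathcal H_n]\big|\to0$. (b) The finite-dimensional distributions of $(S_n/\sqrt n,Z_n(0,\cdot))$ converge to those of $(S,Z(\cdot))$, where $S\sim\mathcal N(0,\mathcal I)$ is independent of $Z$.*

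*Proof.* We write the argument for one $a$. All the approximations hold simultaneously for finitely many.

*Step I: Reduction to finitely many jumps.* Define
$$\varphi(z,v_{1:r})=\min\{M,\ell(zs^r,v)\},\qquad F_n=\prod_{t\in T}\varphi(z_t,v_{t+1:t+r}).$$
When the points of $T$ are separated and $M=\infty$, we have $F_n=\ell(w^*,v)$. Apply (6) conditionally on $u$, together with (7). It follows that $\limsup_n\mathbb E|\Lambda_n(0,a)-F_n|$ is arbitrarily small if $\varepsilon$ is small, $r$ is large, and then $M$ is large. In the same way, $\Lambda(a)$ is approximated in $L^1$ by
$$F=\prod_{i:|\zeta_i|>\varepsilon}\varphi(\zeta_i,v^i_{1:r}).$$
Now fix $\varepsilon,r,M$. The products over $T$ below are bounded by $M^{\#T}$, which is uniformly integrable.

Replacing $T$ by $\hat T$ makes $F_n$ measurable with respect to $\mathcal H_n$, for large $n$. By Lemma 7, this proves (a). For (b), in view of (9) and (5), it remains to prove that $\mathbb E[F_n|y_{1:n}]$ converges in law to $\mathbb E[F|(\zeta_i,\bar y^{\,i})_i]$, independently of $S_n/\sqrt n$ in the limit.

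*Step II: Revealing the noise outside windows.* Fix $R>r$ and let $I_t=(t-R,t+R]$. We may restrict attention to the event that the windows $I_t$, $t\in T$, are disjoint and contained in $(0,n]$. Let $\mathcal U$ be generated by $T$, the noise outside these windows, and the vectors $O_{I_t}$, $t\in T$. The observations are $\mathcal U$-measurable. Given $T$, the windows are independent of each other and of the outside. Therefore
$$\mathbb E[F_n|\mathcal U]=\prod_{t\in T}\mathbb E\big[\varphi(z_t,v_{t+1:t+r})\,\big|\,T,O_{I_t}\big].$$

Given $T$, the central innovation of a window has the density $p_n$ obtained by conditioning $f$ on $|u|>\varepsilon b_n$. The other noise variables in the window are independent of it, and within $O(R/n)$ in total variation of their unconditional law. By (2), the rescaled density $b_np_n(b_n\cdot)$ converges in $L^1$. Hence $\|p_n(\cdot-\xi)-p_n\|\to0$ for every fixed $\xi$.

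Write $\bar O_t$ and $\omega_t$ for $\bar O_R$ and $\omega$ shifted to time $t$. Put $\Phi_R(o,z)=\mathbb E[\varphi(z,v_{1:r})|\bar O_R=o]$. Replace $z_t$ by $\omega_t/b_n$, apply Lemma 4, and change back. This gives
$$\mathbb E\big|\mathbb E[F_n|\mathcal U]-G_n\big|\to0,\qquad G_n:=\prod_{t\in T}\Phi_R(\bar O_t,z_t). \tag{10}$$
The replacements are harmless for two reasons. First, $\omega_t/b_n-z_t\to0$ in probability. Second, on compact sets of $z$, the modulus of continuity of $\varphi(\cdot,v_{1:r})$ tends to zero in mean, and its conditional expectation dominates the modulus of $\Phi_R(\bar O_R,\cdot)$.

*Step III: Returning to the observations.* Put $\Psi_R(\cdot,z)=\mathbb E[\varphi(z,v_{1:r})|\bar y_I=\cdot\,]$ and $\bar y_{[t]}=(y_{t+k}-y_tg_k)_{k\in I}$. The pair $(\bar O_t,\bar y_{[t]})$ is independent of $u_t$ and has the law of $(\bar O_R,\bar y_I)$. Thus, as $n\to\infty$,
$$\mathbb E\sum_{t\in T}\big|\Phi_R(\bar O_t,z_t)-\Psi_R(\bar y_{[t]},z_t)\big|\to\int_{|z|>\varepsilon}\mathbb E\big|\Phi_R(\bar O_R,z)-\Psi_R(\bar y_I,z)\big|\,\nu(dz).$$
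By Lemma 8 and dominated convergence, the right side tends to zero as $R\to\infty$.

By Lemma 7 and the same continuity argument, $G_n$ is therefore close in probability to
$$\prod_{t\in\hat T}\Psi_R(\bar y_{[t]},y_t/b_n),$$
which is a function of $y_{1:n}$. Uniform integrability, (10) and the inclusion $\sigma(y_{1:n})\subset\mathcal U$ now give
$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb E\big|\mathbb E[F_n|y_{1:n}]-G_n\big|=0.$$

*Step IV: The limit.* For fixed $R$, the collection $\{(z_t,\bar O_t):t\in T\}$ converges in total variation to the marked Poisson process $\{(\zeta_i,\bar O^i_R):|\zeta_i|>\varepsilon\}$.

The windows contribute $o_P(\sqrt n)$ to $S_n$, since the largest summand is $o_P(\sqrt n)$. Given $T$ and the windows, the other summands are i.i.d., conditioned on $|u_k|\le\varepsilon b_n$. This removes an event of probability $O(1/n)$. By the Cauchy–Schwarz inequality, it changes their mean by $o(n^{-1/2})$ and their covariance by $o(1)$. Their normalised sum is therefore asymptotically $\mathcal N(0,\mathcal I)$, conditionally on $T$ and the windows. Hence
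$$(S_n/\sqrt n,\,G_n)\Rightarrow\Big(S,\ \prod_{|\zeta_i|>\varepsilon}\Phi_R(\bar O_R^i,\zeta_i)\Big),$$
with independent components. By Lemma 8, the product converges to $\mathbb E[F|(\zeta_i,\bar y^{\,i})_i]$ as $R\to\infty$. ∎

## Appendix D: Proof of Theorem 1

*Part (i).* Uniform integrability follows from Lemma 6. Put
$$Q_n=\exp\{h'\Delta_n-\tfrac12h'Jh\},\qquad\Lambda_n^*=\mathbb E[\Lambda_n(0,a)|\mathcal H_n],$$
$$V_n=h'(S_n/\sqrt n-\Delta_n),\qquad\varsigma^2=h'(\mathcal I-J)h.$$
By (8) and Proposition 2(a),
$$\Lambda_n(h,a)=Q_n\Lambda^*_n\,e^{V_n-\varsigma^2/2}+o_P(1).$$
The factor $Q_n\Lambda_n^*$ is tight and $\mathcal H_n$-measurable. By Proposition 1, the conditional law of $V_n$ given $\mathcal H_n$ tends to $\mathcal N(0,\varsigma^2)$. Under this law, $e^{V-\varsigma^2/2}$ has mean one.

Truncate $\Lambda_n(h,a)$ at a fixed level and take conditional expectations. Then remove the truncation by uniform integrability. This gives
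$$\mathbb E[\Lambda_n(h,a)|\mathcal H_n]-Q_n\Lambda^*_n\to0\quad\text{in probability}.$$
On $\{|\Delta_n|\le K\}$ both terms are uniformly integrable. Conditioning on $y_{1:n}$ and using (9), we obtain
$$\mathbb E\big[\mathbf 1\{|\Delta_n|\le K\}\,|Z_n(h,a)-Q_nZ_n(0,a)|\big]\to0. \tag{11}$$
Since $\Delta_n$ is tight, (i) follows.

*Part (ii).* Let $G$ be a bounded continuous function of finitely many values $Z_n(0,a)$. By Proposition 1,
$$\mathbb E\big[Ge^{ih'S_n/\sqrt n}\big]=e^{-\varsigma^2/2}\,\mathbb E\big[Ge^{ih'\Delta_n}\big]+o(1).$$
By Proposition 2(b), the left side converges to $e^{-h'\mathcal Ih/2}$ times the expectation of $G$ evaluated at $Z$. This proves (ii).

*Positivity of $J$.* Suppose $h'Jh=0$ with $h\ne0$. Then $Z_n(h,0)\to1$ in $L^1$. But by Lemma 3(b), some CF value differs between $\theta_0$ and $\theta_n(h,0)$ by at least $1/(C\sqrt n)$. Lemma 2 then bounds the distance away from zero, a contradiction.

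*Part (iii).* The distance converges to
$$\tfrac12\,\mathbb E\big|e^{h'\Delta-h'Jh/2}Z(a)-1\big|.$$
This is less than one, because the likelihood ratio is positive and has mean one. It is positive if $h\ne0$, by independence. If $h=0$ and $a\ne0$, it is positive because $\bar y+\zeta_1a'\dot g$ and $\bar y$ have different conditional laws given $\zeta_1$, by (A3). ∎

## Appendix E: Proofs of Theorem 2 and Corollary 1

Define
$$D(\theta)=|\eta-\eta_0|+|\lambda-\lambda_0|^{\alpha_0/2},$$
so that $\sqrt nD(\theta_n(h,a))=|h|+|a|^{\alpha_0/2}$. We use Le Cam's testing argument; see [5, Chapter 10].

By (9), $\mathbb E|Z_n(h_n,a_n)-Z_n(h,a)|\to0$ whenever $(h_n,a_n)\to(h,a)$. So, for any $\delta>0$, each $(h,a)$ has a neighbourhood on which this $L^1$ distance is below $\delta$ for all large $n$. We refer to this property as *equicontinuity*.

**Lemma 9.** *For each $q\ge2$ there is $C$ such that, for every $M\ge1$, there are events $E_n\in\sigma(y_{1:n})$ with*
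$$P^n_{\theta_0}(E_n^c)\le CM^{-q},\qquad P^n_\theta(E_n)\le C(\sqrt nD(\theta))^{-q}\quad\text{whenever }\sqrt nD(\theta)\ge M.$$
*If $c_n\ge1$ and $\sup_\theta\|\hat P^n_{\theta,c_n}-P^n_\theta\|\to0$, the second bound also holds for $\hat P^n_{\theta,c_n}$, for large $n$.*

*Proof.* Let $\Theta_j=\{\theta\in\Theta:2^{-j}\le D(\theta)<2^{1-j}\}$. We claim that there are $\delta>0$ and $C$ with the following property. For each nonempty $\Theta_j$ there are at most $C$ statistics $\psi:\mathbb R^r\to[0,1]$, with $r\le C4^j$, such that every $\theta\in\Theta_j$ satisfies $|\mathbb E_\theta\psi-\mathbb E_{\theta_0}\psi|\ge4\delta$ for one of them.

For any finite set of indices $j$, this follows from Lemma 3(a), (A3), the continuity of CFs in $\theta$, and compactness.

For large $j$, take $r=4^j$. In the local coordinates for sample size $r$, the set $\Theta_j$ lies in the compact set $\{1\le|h|+|a|^{\alpha_0/2}\le2\}$. At each point $(h,a)$ of this set, Theorem 1(iii) shows that the means of $\mathbf 1\{Z_r(h,a)>1\}$ under $\theta_r(h,a)$ and $\theta_0$ stay apart. By equicontinuity, they also stay apart on a neighbourhood of the point. A finite cover proves the claim.

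Consider all these statistics with $2^{1-j}>M/\sqrt n$ and $r\le n$. Let $E_n$ be the event that each of their averages over $\lfloor n/r\rfloor$ blocks is within $2\delta$ of its $\theta_0$ mean. By Lemma 1,
$$P^n_{\theta_0}(E_n^c)\le C\sum_{j:\,2^{1-j}>M/\sqrt n}(4^j/n)^{q/2}\le CM^{-q}.$$
For $\theta\in\Theta_j$, Lemma 1 gives $P_\theta^n(E_n)\le C(4^j/n)^{q/2}$. If the relevant block length exceeds $n$, this bound is trivial after enlarging $C$.

In the approximate model, all the block means change by less than $\delta$ for large $n$, and Lemma 1 still applies. ∎

*Proof of Theorem 2.* Take $q>4+2d/\alpha_0$, and let $\mathcal B_M=\{|h|+|a|^{\alpha_0/2}\le M\}$. By Lemma 9,
$$\mathbb E\Big[\mathbf 1_{E_n}\int_{\mathcal B_M^c}Z_n\Big]\le C\int_{\mathcal B_M^c}\big(|h|+|a|^{\alpha_0/2}\big)^{-q}\,dh\,da, \tag{12}$$
which tends to zero as $M\to\infty$. The same argument applies to the tail integral of $Z_n(0,a)$ over $a$. So both tail integrals are small in probability for large $M$, uniformly in $n$.

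On a compact set, equicontinuity allows $Z_n(0,\cdot)$ to be approximated in $L^1$, in mean, by a step function built from finitely many of its values. The same holds for $Z$, which is $L^1$-continuous by Scheffé's lemma. Theorem 1(ii) therefore gives convergence in distribution in $L^1$ of every compact set, jointly with $\Delta_n$. The tail bound then shows that $\int Z<\infty$ almost surely, and that
$$(\Delta_n,Z_n(0,\cdot))\Rightarrow(\Delta,Z)\quad\text{in }\mathbb R^4\times L^1(\mathbb R^d).$$
Since $Z>0$, normalising gives $(\Delta_n,\pi_n)\Rightarrow(\Delta,\pi)$.

Next integrate (11) over $\mathcal B_M$, using dominated convergence. Add the two tail bounds and the Gaussian tail in $h$, which is controlled because $\Delta_n$ is tight. We obtain
$$\iint\big|Z_n(h,a)-e^{h'\Delta_n-h'Jh/2}Z_n(0,a)\big|\,dh\,da\to0\quad\text{in probability}. \tag{13}$$
In local coordinates, the prior density is bounded and converges on compact sets to a positive constant. The integral of the second term in (13) is bounded away from zero in probability. Normalising (13) completes the proof. ∎

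*Proof of Corollary 1.* For $\psi=e'\eta$, Theorem 2 shows that the limit is the standard normal distribution function evaluated at $-e'J^{-1}\Delta/(e'J^{-1}e)^{1/2}$. This is uniform.

For $\psi=e'\lambda$, the limit is $U(\pi)=\int_{e'a\le0}\pi(a)\,da$. We use Pitman's invariance argument [23]. In (4), the parameter acts on the data by translation. Hence the law of $Z(a+\cdot)/Z(a)$ under parameter $a$ equals the law of $Z(\cdot)$ under parameter $0$. For any nonnegative functional $G$, this gives
$$\mathbb E\Big[\frac{Z(a)}{\int Z}\,G(\pi(a+\cdot))\Big]=\mathbb E\Big[\frac{Z(-a)}{\int Z}\,G(\pi)\Big].$$
Integrating over $a$ yields
$$\mathbb E\int G(\pi(a+\cdot))\,\pi(a)\,da=\mathbb E\,G(\pi).$$
Take $G=\mathbf 1\{U\le t\}$. Then $U(\pi(a+\cdot))$ is the distribution function of $e'a$ under $\pi$, evaluated at $e'a$. This function is continuous, so the inner integral equals $t$. ∎

## Appendix F: Proofs of Theorems 3 and 4

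Define
$$\Upsilon(s)=\int\big(e^{isz}-1-isz+\tfrac12s^2z^2\big)\,\nu_c(dz).$$
The ratio of the exact to the approximate CF of one innovation is $e^{\Upsilon(s)}$.

*Upper bound in Theorem 3. Step I.* Let $\phi_\epsilon$ be the $\mathcal N(0,\epsilon^2)$ density, with $\epsilon\ge\epsilon_0$ for a constant $\epsilon_0>0$ chosen below. For $0\le t\le1$, let $\mu_t$ be the centred infinitely divisible law with Lévy measure $t\nu_c$ and Gaussian variance $(1-t)\kappa_2$. Put $p_t=\phi_\epsilon*\mu_t$. Comparing Fourier transforms shows that $\partial_tp_t=\chi*\mu_t$, where
$$\chi(x)=\int\big[\phi_\epsilon(x-z)-\phi_\epsilon(x)+z\phi_\epsilon'(x)-\tfrac12z^2\phi_\epsilon''(x)\big]\,\nu_c(dz).$$
By the Cauchy–Schwarz inequality, $\int(\partial_tp_t)^2/p_t\le\int\chi^2/\phi_\epsilon$.

In the Hermite expansion of $\phi_\epsilon(x-z)/\phi_\epsilon(x)$, the term of degree $l$ has $L^2(\phi_\epsilon)$ norm $|z/\epsilon|^l/\sqrt{l!}$. The bracket in $\chi$ removes the degrees up to two. Separating degree three and using Minkowski's inequality for the rest gives
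$$\Big(\int\chi^2/\phi_\epsilon\Big)^{1/2}\le\frac{|\kappa_3|}{\epsilon^3}+\int\frac{z^4}{\epsilon^4}\,e^{z^2/(2\epsilon^2)}\,\nu_c(dz)\le\frac{C\,e_c(\theta)}{\epsilon^3}.$$
The last inequality holds for $c\ge c_0$, because $W_1$ is Gaussian with bounded parameters. Integrating over $t$ bounds the Hellinger distance between $p_0$ and $p_1$ by $Ce_c/\epsilon^3$. Adding the independent truncated sum in (3) cannot increase this distance. So the same bound holds for the exact and approximate innovations, each smoothed by $\phi_\epsilon$.

*Step II.* The observation noise supplies this smoothing. Let $\xi_t\sim\mathcal N(0,\epsilon_t^2)$ be independent, with $\epsilon_t=\epsilon_0$ for $t\ge1$ and $\epsilon_t=\epsilon_0\rho^{-|t|/2}$ for $t\le0$. The covariance of $(g*\xi)_{1:n}$ has norm at most $C\epsilon_0^2$, uniformly in $n$ and $\theta$. Choose $\epsilon_0$ so that this is at most $\tau^2$ on $\Theta$. Then, in both models,
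$$y_{1:n}\overset{\mathcal D}{=}(g*(u+\xi))_{1:n}+v^*,$$
for the same independent Gaussian vector $v^*$. Squared Hellinger distance is subadditive over products and decreases under processing. It is therefore at most
$$Ce_c^2\sum_{t\le n}\epsilon_t^{-6}\le Cne_c^2.$$
This proves the upper bound.

*Lower bound in Theorem 3.* Fix $\theta$ and a finite sequence $t$, and let $t^*$ be as in Lemma 3. The exact CF of $y$ at $t$ is nonzero. The logarithm of its ratio to the approximate CF is
$$\sum_k\Upsilon(t^*_k)=-\frac{i\kappa_3}6\sum_k(t^*_k)^3+\frac{\kappa_4}{24}\sum_k(t^*_k)^4+O(c^{1-5/\alpha}).$$
If $\mu_W=0$, then $\kappa_3=0$ and any nonzero $t$ makes the second term of exact order $e_c$.

If $\mu_W\ne0$, then $\mathbb EW_1^3\ne0$, and we choose $t$ with $\sum_k(t^*_k)^3\ne0$. Such a $t$ exists. Otherwise polarisation would give $\sum_kg_kg_{k+i}g_{k+j}=0$ for all $i,j$. The Fourier transform $\hat g$ of $g$ would then satisfy $\hat g(\omega)\hat g(\omega')\hat g(-\omega-\omega')\equiv0$. This is impossible, since $\hat g$ has finitely many zeros on the circle.

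In both cases the CFs differ by at least $e_c/C_\theta$ for large $c$. Lemma 2 gives the lower bound. ∎

*Proof of Theorem 4.* Let $\hat Z_n(h,a)$ be the approximate likelihood at $\theta_n(h,a)$, divided by the exact likelihood $L_n(\theta_0)$. The hypothesis forces $\inf_\theta c_n(\theta)\to\infty$. By Theorem 3,
$$\mathbb E|\hat Z_n(h,a)-Z_n(h,a)|=2\,\|\hat P^n_{\theta_n,c_n}-P^n_{\theta_n}\|\to0,$$
uniformly in $(h,a)$. So $\int_{\mathcal B_M}|\hat Z_n-Z_n|\to0$ in probability for every $M$. By Lemma 9, the tail bound (12) also holds for $\hat Z_n$. Hence $\iint|\hat Z_n-Z_n|\to0$ in probability.

By the proof of Theorem 2, the integral of $Z_n$ weighted by the prior density is bounded away from zero in probability. Both assertions follow. ∎
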